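\documentclass[aip,apl,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Three-dimensional time without ghosts or tachyons: a 3+3 Kaluza-Klein theory and its complete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Can time have three dimensions if every particle is to have positive energy and real mass? In six-dimensional Einstein theory it cannot: two compact extra times give gauge fields of negative energy and an infinite tower of tachyons. We present a generally covariant theory, with a real metric of signature (3,3) and second-order field equations, in which both defects are absent. It is Einstein-Maxwell theory with three additional couplings. We calculate its linear spectrum on products of constant curvature and find necessary and sufficient conditions for the absence of ghosts and tachyons. The conditions force the two extra times to form a sphere. They hold on an open set of parameters, which includes Minkowski, de Sitter and anti-de Sitter vacua. The spectrum contains the graviton, massless gauge fields, and massive particles of spin 0, 1 and 2. No mode is discarded and no subsidiary condition is imposed. We also construct scalar and spinor matter with real masses, and derive the couplings of the scalar matter to a photon, a massive vector and a massive scalar. In the flat vacuum the linear evolution in clock time is well posed and causal.
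\end{abstract}

\maketitle

\section{Introduction} \label{INTRO}

Chen \cite{Chen} proposed that time consists of the clock time and a finite two-dimensional time surface. In that proposal a single 3+3 Kaluza-Klein (KK) metric contains gravitation, electromagnetism and the $\sigma$ and $\omega$ mesons of the Walecka model \cite{Walecka}. Masses and charges come from derivatives along the time surface. The calculation uses complex metrics and selected modes, and it leaves several questions open. Can the metric be real? What happens to the other modes? Do the gauge fields carry positive energy? Does the state at one clock time determine the future?

In this paper we answer these questions for small disturbances of a vacuum. Section \ref{INTRO} describes the obstruction, the model and the main result. Section \ref{MOTION} derives the action of a disturbance. Section \ref{SPECTRUM} diagonalizes that action and proves the result. Section \ref{MATTER} treats matter, interactions and causality. Section \ref{DISCUSSION} gives the limits of the result and compares it with earlier work.

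\subsection{Ghosts and tachyons of extra time}

Let the time surface be a sphere of radius $r$:
\begin{equation}
ds^2=-dt_0^2+d\mathbf{x}^2-dt_r^2-r^2\sin^2(t_r/r)\,dt_\theta^2 .
\label{flatmetric}
\end{equation}
A minimally coupled scalar of mass $M$ then has four-dimensional masses $m^2=M^2-l(l+1)/r^2$. Its modes grow in clock time at rates that have no upper bound. In addition, the KK gauge fields of the Einstein action have kinetic terms of the wrong sign. Both problems have long been known \cite{AV,Yndurain,DGS}.

Kletetschka \cite{Kletetschka} recently proved that the mass operator of a minimally coupled scalar stays unbounded below for every warp factor, every locally bounded potential and every self-adjoint boundary condition. In particular, a real exponential in $t_r$, as used in Ref.~\onlinecite{Chen}, can supply one positive level but leaves the tachyons in place. To keep all the modes, we must change the field equations.

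\subsection{The model}

We make three assumptions.

1) Space-time has a real metric $g_{AB}$ of signature $(-+++--)$. The indices $A,B$ run over $0,\dots,5$, the indices $\mu,\nu$ over $0,\dots,3$, and $i,j$ over $4,5$.

2) The time surface $\Sigma$ is closed, connected and oriented.

3) There is a gauge field with strength $F=dA$. We write it in first-order form, with an independent antisymmetric induction tensor $P^{AB}$. The action is $S=\pm\int d^6x\sqrt{|g|}\,\mathcal L$, where
\begin{align}
\mathcal L&=R-2\Lambda+\alpha\left(R^2-4R_{AB}R^{AB}+R_{ABCD}R^{ABCD}\right)+\mathcal L_P , \label{action}\\
\mathcal L_P&=\tfrac12P_{AB}P^{AB}-P^{AB}F_{AB}+\tfrac12\beta R_{ABCD}P^{AB}P^{CD}+uJ(P), \label{LP}\\
J(P)&=\tfrac18(P_{AB}P^{AB})^2-\tfrac14P^A{}_BP^B{}_CP^C{}_DP^D{}_A .
\end{align}

For $\alpha=\beta=u=0$ we have $P=F$, and this is Einstein-Maxwell theory. The $\alpha$ term is the Gauss-Bonnet term \cite{Lovelock}. The invariant $J$ is proportional to the square of $P\wedge P$. The equation of $A$ is $\nabla_AP^{AB}=0$, so $P$ is dual to a closed four-form. In terms of that form, the $\beta$ term is a known extension \cite{FengLu} of Horndeski's coupling \cite{Horndeski}. No field equation contains more than two derivatives of $g$, $A$ or $P$. The overall sign of $S$ does not affect the field equations, and we choose it to give the graviton positive energy.

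\subsection{The vacuum and the main result}

We consider products of a maximally symmetric four-dimensional space-time of curvature $K$ with a time surface of constant curvature $k$:
\begin{equation}
R_{\mu\nu}{}^{\rho\sigma}=K\delta^{\rho\sigma}_{\mu\nu},\quad
R_{45}{}^{45}=k,\quad P_{ij}=p\,e_{ij},\quad F_{ij}=f\,e_{ij}.
\end{equation}
Here $e_{ij}$ is the area form of $\Sigma$, with $e_{ij}e^{ij}=2$. Since $g_{ij}$ is negative definite, the sphere (\ref{flatmetric}) has $k=-1/r^2$. Define
\begin{gather}
Z_0=1+4\alpha k,\quad Z_1=1+4\alpha K,\quad Z_2=1+12\alpha K-\beta p^2,\nonumber\\
b_1=1+up^2+2\beta K,\quad b_2=1+2\beta k . \label{Zdef}
\end{gather}

All background tensors are parallel. By symmetry, the field equations reduce to those obtained by varying $p$ and the two scales in $g_{\mu\nu}\to xg_{\mu\nu}$, $g_{ij}\to yg_{ij}$, with the form $F$ fixed. The action density is proportional to
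\begin{equation}
y\left[12Kx+24\alpha K^2+(p^2-2\Lambda)x^2\right]+48\alpha Kkx+2(k+\beta p^2k-pf)x^2 .
\end{equation}
It is stationary at $x=y=1$ exactly when
\begin{equation}
f=b_2p,\qquad 2\Lambda=12K+24\alpha K^2+p^2,\qquad kZ_2-3KZ_1=p^2 .
\label{vacuum}
\end{equation}

We call a vacuum \emph{regular} if none of $p$, $Z_0$, $Z_1$, $Z_2$, $b_1$, $b_2$ and $3Z_1^2-Z_0Z_2$ vanishes. We call it \emph{healthy} if its quadratic action is a sum of the standard four-dimensional free actions (linearized Einstein, Fierz-Pauli, Maxwell, Proca and Klein-Gordon), all with the same sign and with $m^2\ge0$. For $K>0$ we also require $m^2>2K$ for each massive spin-2 field, so that all five of its polarizations have positive norm \cite{Higuchi}.

\textbf{Main result.} \emph{A regular vacuum is healthy if and only if}
\begin{equation}
Z_1>0,\quad Z_2<0,\quad 0<Z_0Z_2<3Z_1^2,\quad b_1<0,\quad b_2<0,\quad \frac{p^2Z_0}{b_2Z_1^2}\ge6K .
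\label{main}
\end{equation}
\emph{These conditions imply that $\Sigma$ is a sphere and that $\alpha,\beta>0$. They hold on a nonempty open set of $(\alpha,\beta,u,\Lambda,p)$, on which $K$ takes negative, zero and positive values.}

\section{How does a small disturbance move in three-dimensional time?} \label{MOTION}

We need the second variation of $S$, with $h_{AB}=\delta g_{AB}$. The symbol $\simeq$ means equality of quadratic Lagrangians up to total derivatives and terms quadratic in the undifferentiated $h_{AB}$. Gauge invariance will restore the omitted terms.

\subsection{The gravitational part}

Any metric near the vacuum can be written as
\begin{equation}
ds^2=g^\perp_{\mu\nu}dx^\mu dx^\nu+g_{ij}(dy^i+N^i_\mu dx^\mu)(dy^j+N^j_\nu dx^\nu),
\label{KKmetric}
\end{equation}
where all functions depend on all six coordinates. Let $\hat\partial_\mu=\partial_\mu-N^i_\mu\partial_i$ and $N^i_{\mu\nu}=\hat\partial_\mu N^i_\nu-\hat\partial_\nu N^i_\mu$. The time surface through $x$ has intrinsic curvature $k_\Sigma$ and second fundamental form $\Theta_{\mu ij}=\frac12\partial_\mu g_{ij}-\nabla_{(i}N_{j)\mu}$. Put
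\begin{equation}
T=\Theta_\mu{}^i{}_i\,\Theta^{\mu j}{}_j-\Theta_{\mu ij}\Theta^{\mu ij}.
\end{equation}
Up to a divergence, the scalar curvature is \cite{Cho}
\begin{equation}
R=R_\perp+2k_\Sigma+T-\tfrac14g_{ij}N^i_{\mu\nu}N^{j\mu\nu}
+\tfrac14g^{ij}\left(g_\perp^{\mu\nu}g_\perp^{\rho\sigma}-g_\perp^{\mu\rho}g_\perp^{\nu\sigma}\right)\partial_ig^\perp_{\mu\nu}\partial_jg^\perp_{\rho\sigma},
\label{KKR}
\end{equation}
where $R_\perp$ is the scalar curvature of $g^\perp$ calculated with $\hat\partial_\mu$.

The field equation of the Einstein and Gauss-Bonnet terms contains the tensor \cite{Lovelock}
\begin{equation}
\mathcal E^A_B=-\tfrac14\delta^{ACD}_{BEF}R_{CD}{}^{EF}-\tfrac18\alpha\,\delta^{ACDGH}_{BEFIJ}R_{CD}{}^{EF}R_{GH}{}^{IJ}.
\end{equation}
Their quadratic Lagrangian is $\simeq-\frac12h^B_A\,\delta\mathcal E^A_B$, and the derivative part of $\delta R_{CD}{}^{EF}$ is $-2\nabla_{[C}\nabla^{[E}h^{F]}_{D]}$. For $\alpha=0$ this gives
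\begin{equation}
-\tfrac14\delta^{ACD}_{BEF}\,h^B_A\nabla_C\nabla^Eh^F_D=X_0+X_1+X_2 ,
\end{equation}
where $X_n$ collects the terms in which exactly $n$ of $A,C,D$ belong to $\Sigma$.

For $\alpha\ne0$ each term acquires a factor. In an orthonormal frame, the factor is 1 plus $4\alpha$ times the sum of the three sectional curvatures among the directions other than $A,C,D$. The sum is $k$, $K$ and $3K$ for $n=0,1,2$. Hence
\begin{equation}
\mathcal L^{(2)}_{\rm grav}\simeq Z_0X_0+Z_1X_1+(1+12\alpha K)X_2 .
\label{Lgrav}
\end{equation}

Now replace the background $g^{ij}$ by $wg^{ij}$, with $w$ constant and $h_{AB}$ fixed. The connection does not change. The raised indices $B,E,F$ are a permutation of $A,C,D$, so
\begin{equation}
X_n\to w^nX_n .
\label{scaling}
\end{equation}
In (\ref{KKR}), the two-derivative quadratic terms that come from $2k_\Sigma+T$ scale as $w^2$, and all the others scale as $w^0$ or $w^1$. Comparing powers of $w$, we find
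\begin{equation}
\left[\sqrt{|g|}\,(2k_\Sigma+T)\right]^{(2)}\simeq\sqrt{|g|}\,X_2 .
\label{X2}
\end{equation}

\subsection{The flux part}

We use an orthonormal frame adapted to (\ref{KKmetric}) and put $P^{45}=p+\delta p$. The components $P^{\mu i}$ and $P^{\mu\nu}$ are of first order, and $J=\frac12p^2P_{\mu\nu}P^{\mu\nu}$ to second order.

Let $\varpi^{AB}$ be the connection forms and let $\Omega=d\varpi^{45}$. This closed two-form is the curvature of the bundle tangent to the time surfaces, and $\Omega_{45}=k_\Sigma$. The forms $\varpi^{\mu i}$ vanish in the vacuum, so Cartan's structure equation gives $R_{AB45}=\Omega_{AB}$ to first order. The Gauss equation gives $R_{4545}=k_\Sigma-\frac12T$ exactly. To second order, therefore,
\begin{align}
\tfrac12\beta R_{ABCD}P^{AB}P^{CD}={}&\beta(p+\delta p)^2(2k_\Sigma-T)+\beta KP_{\mu\nu}P^{\mu\nu}\nonumber\\
&+2\beta p\left(2P^{\mu i}\Omega_{\mu i}+P^{\mu\nu}\Omega_{\mu\nu}\right).
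\label{betaterm}
\end{align}

Because $\Omega$ is closed, we can absorb the last line into the gauge potential. Define
\begin{equation}
F=p\,\mathcal F+2\beta p\,\Omega,\qquad \mathcal F_{45}=1+s .
\end{equation}
Then $\mathcal F$ is closed and its perturbation is exact. By (\ref{vacuum}) its vacuum value is $e$. Substituting in (\ref{LP}), we get to second order
\begin{align}
\mathcal L_P={}&-p^2(1+2s)+b_2\,\delta p^2-2p\,s\,\delta p+P_{\mu i}P^{\mu i}-2pP^{\mu i}\mathcal F_{\mu i}\nonumber\\
&+\tfrac12b_1P_{\mu\nu}P^{\mu\nu}-pP^{\mu\nu}\mathcal F_{\mu\nu}-\beta p^2(2k_\Sigma+T).
\end{align}
Here we used $(p+\delta p)^2-2p(p+\delta p)=\delta p^2-p^2$ in the terms containing $k_\Sigma$. The equations of $P$ are algebraic:
\begin{equation}
\delta p=ps/b_2,\qquad P_{\mu i}=p\mathcal F_{\mu i},\qquad P_{\mu\nu}=p\mathcal F_{\mu\nu}/b_1 .
\label{Psolution}
\end{equation}
Eliminating $P$ leaves
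\begin{equation}
\mathcal L_P=-p^2\left[1+2s+\frac{s^2}{b_2}+\mathcal F_{\mu i}\mathcal F^{\mu i}+\frac{\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}}{2b_1}\right]-\beta p^2(2k_\Sigma+T).
\label{LPfinal}
\end{equation}

By (\ref{X2}), the last term changes the coefficient of $X_2$ in (\ref{Lgrav}) to $Z_2$. The term linear in $s$ contributes through the volume element. The whole quadratic Lagrangian is
\begin{equation}
\mathcal L^{(2)}\simeq\sum_{n=0}^2Z_nX_n-p^2\left[\tfrac12h^\mu_\mu\,e^{ij}\delta\mathcal F_{ij}+\frac{s^2}{b_2}+\mathcal F_{\mu i}\mathcal F^{\mu i}+\frac{\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}}{2b_1}\right].
\label{L2}
\end{equation}
In terms of the coordinate perturbation $\delta\mathcal F$, the first-order quantities in (\ref{L2}) are
\begin{equation}
s=\tfrac12e^{ij}\delta\mathcal F_{ij}-\tfrac12g^{ij}h_{ij},\qquad
\mathcal F_{\mu i}=\delta\mathcal F_{\mu i}-h_\mu{}^je_{ji},\qquad \mathcal F_{\mu\nu}=\delta\mathcal F_{\mu\nu}.
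\label{linear}
\end{equation}

\subsection{The effective metric of the time surface}

Define
\begin{gather}
w=\frac{Z_2}{Z_1},\qquad \gamma_{ij}=\frac{g_{ij}}{w},\qquad \epsilon_{ij}=\frac{e_{ij}}{w},\qquad \kappa=wk,\nonumber\\
\zeta=\frac{Z_0Z_2}{Z_1^2},\qquad q=\frac{p^2}{Z_1},\qquad a=\frac{p^2Z_2}{b_1Z_1^2},\qquad c=\frac{p^2}{b_2Z_2}.
\label{dictionary}
\end{gather}
The metric $\gamma$ has area form $\epsilon$ and curvature $\kappa$. It is positive definite exactly when $Z_1Z_2<0$. The last equation of (\ref{vacuum}) becomes
\begin{equation}
q=\kappa-3K .
\label{qk}
\end{equation}

We compare our theory with a reference theory of a metric $\tilde g$ and a field strength $\tilde F$. With $I=\frac12\tilde F_{AB}\tilde F^{AB}$, let
\begin{equation}
\tilde{\mathcal L}=\tilde R-6K-2\kappa-2q(\sqrt I-1)-c(\sqrt I-1)^2-(a-q)J(\tilde F).
\label{reference}
\end{equation}
Varying the two scales as before, we see from (\ref{qk}) that $\tilde g=g_{\mu\nu}\oplus\gamma_{ij}$, $\tilde F=\epsilon$ is a solution. In an adapted frame, with $\tilde F_{45}=1+\tilde s$, we have to second order
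\begin{equation}
\tilde{\mathcal L}=\tilde R-6K-2\kappa-2q\tilde s-c\tilde s^2-q\tilde F_{\mu i}\tilde F^{\mu i}-\tfrac12a\tilde F_{\mu\nu}\tilde F^{\mu\nu}.
\label{reference2}
\end{equation}
Let $\mathcal L_E(H)$ be the quadratic part of the four-dimensional action $\int\sqrt{-g}\,(R-6K)$ for a perturbation $H_{\mu\nu}$. We claim that, for $\delta\tilde g_{AB}=h_{AB}$ and $\delta\tilde F=\delta\mathcal F$,
\begin{equation}
\mathcal L^{(2)}=\frac{Z_1^2}{Z_2}\left[\tilde{\mathcal L}^{(2)}+(\zeta-1)\,\mathcal L_E(h_{\mu\nu})\right]
\label{equivalence}
\end{equation}
up to a total derivative.

First we check (\ref{equivalence}) in the sense of $\simeq$. We have $\mathcal L_E\simeq X_0$. By (\ref{scaling}), the gravitational terms on the right are $(Z_1^2/Z_2)(\zeta X_0+wX_1+w^2X_2)=\sum Z_nX_n$. From (\ref{linear}) we have $\epsilon^{ij}=we^{ij}$, $\tilde s=ws$ and $\tilde F_{\mu i}\tilde F^{\mu i}=w\mathcal F_{\mu i}\mathcal F^{\mu i}$. With (\ref{dictionary}), the four flux terms agree with those of (\ref{L2}).

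The two sides can therefore differ only by $M^{AB\,CD}h_{AB}h_{CD}$, with $M$ a symmetric background tensor. Each side is built from second variations of covariant actions at solutions, so each is invariant under
\begin{equation}
h_{AB}\to h_{AB}+2\nabla_{(A}\xi_{B)},\qquad \delta\mathcal F\to\delta\mathcal F+d\left(\xi_kg^{kj}e_{ji}\,dy^i\right).
\label{gauge}
\end{equation}
This is the same transformation in the two theories, since their connections agree and $g^{kj}e_{ji}=\gamma^{kj}\epsilon_{ji}$. The shift by $\Omega$ respects it: to first order $\Omega_{AB}=R_{AB45}$, which is insensitive to a tilt of the frame because $R_{AB\mu i}=0$ in the vacuum.

Invariance of the difference gives $M^{AB\,CD}\nabla_C\xi_D=0$ for every $\xi$. At a given point $\nabla_{(C}\xi_{D)}$ is arbitrary, so $M=0$. This proves (\ref{equivalence}).

\subsection{Section summary}

A disturbance moves on the time surface according to the metric $\gamma_{ij}=(Z_1/Z_2)g_{ij}$. In Einstein theory $Z_1=Z_2=1$, and $\gamma$ is negative definite. In our theory the flux can reverse the sign of $Z_2$ and make $\gamma$ positive definite. The constants $\zeta$, $q$, $a$ and $c$ then decide whether the spectrum is healthy.

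\section{Equations of motion of spin-1, spin-2 and spin-0 particles} \label{SPECTRUM}

\subsection{Expansion on the time surface}

We reduce the bracket in (\ref{equivalence}), raising the indices $i,j$ with $\gamma$. Let $-\nabla^i\nabla_iY=\lambda Y$, where $Y$ has mean square 1. The nonzero eigenvalues are unbounded and have the sign of $\gamma$. Define the divergence-free vector $Y^i$ by $Y^j\epsilon_{ji}=\nabla_iY$, and put
\begin{equation}
\Delta=\lambda-2\kappa,\qquad D=\lambda-2K\zeta .
\end{equation}
Integration by parts gives the mean values
\begin{equation}
\langle\nabla_iY\nabla^iY\rangle=\langle Y_iY^i\rangle=\lambda,\qquad
\langle\nabla_{(i}Y_{j)}\nabla^{(i}Y^{j)}\rangle=\tfrac12\lambda\Delta .
\label{means}
\end{equation}

Suppose $\lambda\Delta\ne0$. The two parts of $\xi_i$ remove the two traceless parts of $h_{ij}$. The parameter $\xi_\mu$ removes the gradient part of $h_{\mu i}$, and the $U(1)$ parameter removes the gradient part of the gauge potential. Each removed field is shifted algebraically by its parameter, so we lose no field equation by fixing this gauge in the action. The remaining fields are given by
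\begin{gather}
\tilde g^\perp_{\mu\nu}=g_{\mu\nu}+H_{\mu\nu}Y,\qquad \tilde g_{ij}=e^{2\phi Y}\gamma_{ij},\qquad \tilde N^i_\mu=B_\mu Y^i,\nonumber\\
\delta\tilde F=d\left(W_\mu Y\,dx^\mu+\chi\,\nabla^jY\epsilon_{ji}\,dy^i\right).
\label{ansatz}
\end{gather}
If $\Delta=0$, the traceless harmonics vanish, so (\ref{ansatz}) is still general and $\xi_i$ remains as a gauge symmetry. If $\lambda=0$, the fields $B$ and $\chi$ are absent. On a sphere these modes are complete, because there are no harmonic one-forms and no transverse traceless tensors. On other surfaces they decouple from those additional modes.

The fields (\ref{ansatz}) give
\begin{equation}
1+\tilde s=e^{-2\phi Y}(1-\lambda\chi Y),\qquad
\tilde F_{\mu i}=\partial_\mu\chi\,\nabla^jY\epsilon_{ji}-(B_\mu+W_\mu)\nabla_iY,
\end{equation}
where the second equation holds to first order. We substitute them into (\ref{KKR}) and (\ref{reference2}). Since $Y^i$ is orthogonal to all gradients, $(B,W)$ do not mix with $(H,\phi,\chi)$.

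\subsection{Spin-1 particles}

Let $B_{\mu\nu}$ and $W_{\mu\nu}$ be the field strengths. Using (\ref{means}), we obtain
\begin{equation}
\mathcal L_1=-\tfrac14\lambda B_{\mu\nu}B^{\mu\nu}-\tfrac12aW_{\mu\nu}W^{\mu\nu}-\tfrac12\lambda\Delta B_\mu B^\mu-q\lambda(B+W)_\mu(B+W)^\mu .
\label{L1}
\end{equation}
The third term comes from $T$.

In a healthy vacuum the kinetic matrix is definite, and the mass matrix is semidefinite with the same sign. On $W=-B$ the mass form is $\lambda\Delta B^2$, and $\lambda\Delta>0$ for large $|\lambda|$. Thus the common sign must be positive. The kinetic terms then require $\lambda>0$ and $a>0$, and the mass term at $B=0$ requires $q>0$. We have the necessary conditions
\begin{equation}
\gamma>0,\qquad a>0,\qquad q>0 .
\label{cond1}
\end{equation}
Conversely, under (\ref{cond1}) the Lagrangian (\ref{L1}) has the correct signs whenever $\Delta\ge0$. Its masses are the roots of
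\begin{equation}
m^4-\left(\Delta+2q+\frac{q\lambda}{a}\right)m^2+\frac{q\lambda\Delta}{a}=0 .
\label{mass1}
\end{equation}
For $\lambda=0$ there is only the Maxwell field $W$. From now on we assume (\ref{cond1}).

\subsection{Spin-2 particles}

For the other fields we have $e^{2\phi Y}\tilde k_\Sigma=\kappa+\lambda\phi Y$ and $\tilde T=2Y^2(\nabla\phi)^2$. With the help of (\ref{qk}) we find
\begin{align}
e^{2\phi Y}\left(\tilde R_\perp+2\tilde k_\Sigma-6K-2\kappa-2q\tilde s\right)
={}&\tilde R_\perp-6K+(e^{2\phi Y}-1)(\tilde R_\perp-12K)\nonumber\\
&+2\lambda(\phi+q\chi)Y .
\end{align}
Let
\begin{equation}
\mathcal O_{\mu\nu}=\nabla_\mu\nabla_\nu-g_{\mu\nu}(\Box+3K),\qquad \psi=\phi+q\chi,\qquad z=-\lambda\chi-2\phi .
\end{equation}
To first order, $\tilde R_\perp-12K=Y\mathcal O^{\mu\nu}H_{\mu\nu}$ and $\tilde s=zY$. Adding the remaining terms, and writing $H=H^\mu_\mu$, we get
\begin{align}
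\mathcal L_{2,0}={}&\zeta\mathcal L_E(H)-\tfrac14\lambda(H_{\mu\nu}H^{\mu\nu}-H^2)+H^{\mu\nu}\mathcal J_{\mu\nu}\nonumber\\
&+2(\nabla\phi)^2-q\lambda(\nabla\chi)^2-cz^2,\label{L20}\\
\mathcal J_{\mu\nu}={}&2\mathcal O_{\mu\nu}\phi+\lambda\psi g_{\mu\nu}.\nonumber
\end{align}

Suppose $\lambda>0$ and $D>0$, as is true for large $\lambda$. We remove the mixing by the shift
\begin{equation}
H_{\mu\nu}=\hat H_{\mu\nu}+Ug_{\mu\nu}+\nabla_\mu\nabla_\nu V .
\label{shift}
\end{equation}
The Euler-Lagrange expression of $\mathcal L_E$ equals $\mathcal O_{\mu\nu}U$ on $Ug_{\mu\nu}$, and it vanishes on the pure gauge tensor $\nabla_\mu\nabla_\nu V$. The terms linear in $\hat H$ therefore cancel if
\begin{equation}
\mathcal O_{\mu\nu}(\zeta U+2\phi)-\tfrac12\lambda(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)V+\lambda\left(\tfrac32U+\psi\right)g_{\mu\nu}=0 .
\end{equation}
This holds for
\begin{equation}
U=\frac{2v}{3D},\qquad V=\frac2\lambda(\zeta U+2\phi),\qquad v=6K\phi-\lambda\psi=qz-\Delta\phi ,
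\label{UV}
\end{equation}
where the last equality uses (\ref{qk}). The field $\hat H$ is left with $\zeta$ times the Fierz-Pauli Lagrangian of mass
\begin{equation}
m^2=\lambda/\zeta .
\label{mass2}
\end{equation}
Its sign is correct exactly when $\zeta>0$, which we now assume. The bound $m^2>2K$ is then the same as $D>0$.

\subsection{Spin-0 particles}

The shift (\ref{shift}) adds $\frac12(Ug^{\mu\nu}+\nabla^\mu\nabla^\nu V)\mathcal J_{\mu\nu}$ to the scalar terms of (\ref{L20}). We have $\mathcal J^\mu_\mu=-6\Box\phi-4v$ and $\nabla^\mu\mathcal J_{\mu\nu}=\lambda\nabla_\nu\psi$. After integration by parts, the addition is
\begin{equation}
-3U\Box\phi-2Uv+(\zeta U+2\phi)\Box\psi .
\end{equation}
The scalar Lagrangian is therefore
\begin{equation}
\mathcal L_0=-Q(\nabla\phi,\nabla\chi)-cz^2-\frac{4v^2}{3D},
\label{L0}
\end{equation}
where the kinetic term is obtained by inserting gradients in the quadratic form
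\begin{equation}
Q=-3U\phi+(\zeta U+2\phi)\psi-2\phi^2+q\lambda\chi^2=U(\zeta\psi-3\phi)-q\chi z .
\end{equation}
Substituting $\lambda\psi=6K\phi-v$, $\lambda\chi=-z-2\phi$ and (\ref{UV}), we find
\begin{equation}
\lambda Q=qz^2+2\Delta\phi^2-\frac{2\zeta}{3D}v^2 .
\label{Q}
\end{equation}

The last term is negative, so we must bound it. For $\Delta\ge0$ the Cauchy-Schwarz inequality gives
\begin{equation}
v^2=(qz-\Delta\phi)^2\le\left(q+\tfrac12\Delta\right)\left(qz^2+2\Delta\phi^2\right).
\end{equation}
By (\ref{qk}) we have $3D-\zeta(2q+\Delta)=\lambda(3-\zeta)$. Hence
\begin{equation}
Q\ge\frac{3-\zeta}{3D}\left(qz^2+2\Delta\phi^2\right).
\label{Qbound}
\end{equation}

Let $\zeta<3$. If $\Delta>0$, there are two scalars with positive kinetic energy. The variables $z$ and $v$ are then independent, so both squared masses are positive if $c>0$, and one is negative if $c<0$. The determinant of the equations of motion of (\ref{L0}) gives
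\begin{equation}
q(3-\zeta)m^4-\left[c(3D-\zeta\Delta)+2q(2q+\Delta)\right]m^2+2c\lambda\Delta=0 .
\label{mass0}
\end{equation}
If $\Delta=0$, then $v=qz$, and $\phi$ drops out at fixed $z$ because of the remaining gauge symmetry. The single scalar $z$ has the correct signs for $c>0$. Its mass is the nonzero root of (\ref{mass0}).

Finally, let $\lambda=0$. The shift $H_{\mu\nu}=\hat H_{\mu\nu}-2\phi g_{\mu\nu}/\zeta$ turns (\ref{L20}) into
\begin{equation}
\zeta\mathcal L_E(\hat H)-\frac2\zeta\left[(3-\zeta)(\nabla\phi)^2+(2c\zeta-12K)\phi^2\right].
\label{zeromode}
\end{equation}
This describes the massless graviton and the oscillation of the area of the time surface. It is healthy exactly when $\zeta<3$ and $c\zeta\ge6K$.

\subsection{Why is the time surface a sphere?}

We have shown that a healthy regular vacuum must satisfy
\begin{equation}
\gamma>0,\quad q>0,\quad 0<\zeta<3,\quad a>0,\quad c>0,\quad c\zeta\ge6K .
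\label{cond}
\end{equation}
By (\ref{dictionary}), these are exactly the conditions (\ref{main}).

They determine the shape of $\Sigma$. If $k=0$, then $b_2=1$, which is excluded. If $k>0$, then $Z_0<0$ and $b_2<0$ give $\alpha<0$ and $\beta<0$, and the last equation of (\ref{vacuum}) gives $K<0$. But then $Z_2=1+12\alpha K-\beta p^2>1$, which is also excluded. Thus $k<0$, the time surface is a sphere, and $\alpha,\beta>0$.

Now assume (\ref{main}). On the sphere $\lambda=l(l+1)\kappa$, so $\Delta=0$ for $l=1$ and $\Delta>0$ for $l\ge2$. For $l\ge1$ we have $D\ge2(\kappa-K\zeta)>0$. This is clear for $K\le0$, and for $K>0$ it follows from $\kappa>3K>\zeta K$. The preceding subsections therefore cover every mode, and every mode has the correct signs. Since $Z_2<0$ in (\ref{equivalence}), we take the minus sign in $S$. This proves that (\ref{main}) is sufficient.

The flux cannot be omitted. If $p=0$ and the $Z_n$ are nonzero, the metric perturbations decouple, and our formulas apply with $a=q=c=0$. They still require $Z_1Z_2<0$ and $Z_0Z_2>0$. Here $Z_2=3Z_1-2$, so the first condition gives $0<Z_1<2/3$. But (\ref{vacuum}) then gives $Z_0Z_2=3Z_1^2-2<0$.

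\subsection{Flat vacua and their masses}

Put $K=0$ and $k=-1/r^2$, so that the metric is (\ref{flatmetric}). Equations (\ref{vacuum}) give $p^2=2\Lambda=1/(\beta-r^2)$, and $\zeta=(4\alpha-r^2)/(\beta-r^2)$. The conditions (\ref{main}) reduce to
\begin{equation}
\beta>r^2,\qquad r^2<4\alpha<3\beta-2r^2,\qquad u<r^2-\beta .
\label{flatcond}
\end{equation}
In particular, a flat vacuum needs all three new couplings. As an example, take
\begin{equation}
\alpha=\tfrac12r^2,\quad \beta=2r^2,\quad u=-2r^2,\quad \Lambda=\frac1{2r^2},\quad p=\frac1r,\quad f=-\frac3r .
\label{example}
\end{equation}
Then $(Z_0,Z_1,Z_2)=(-1,1,-1)$, $\gamma_{ij}=-g_{ij}$, $\zeta=1$ and $\kappa=q=a=3c=1/r^2$. With $L=l(l+1)$, the complete spectrum is
\begin{align}
\text{spin 2:}\quad&r^2m^2=L,&&l\ge0,\nonumber\\
\text{spin 1:}\quad&r^2m^2=L\pm\sqrt{2L},&&l\ge0\ (+),\quad l\ge1\ (-),\nonumber\\
\text{spin 0:}\quad&r^2m^2=\tfrac16\left(4L+1\pm\sqrt{4L^2+32L+1}\right),&&l\ge0\ (+),\quad l\ge2\ (-).
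\end{align}
Each entry has multiplicity $2l+1$.

All the inequalities (\ref{main}) are strict at (\ref{example}). Near this point, equations (\ref{vacuum}) determine $K$, $k$ and $f$ as smooth functions of $(\alpha,\beta,u,\Lambda,p)$, and $K$ has the sign of $2\Lambda-p^2$. A whole neighborhood of (\ref{example}) is therefore healthy, and it contains vacua with $K<0$, $K=0$ and $K>0$. This completes the proof of the main result.

As a check, put $K=0$, $\zeta=1$ and $a=c=q=\kappa$. Then (\ref{reference}) is ordinary Einstein-Maxwell theory with a spacelike sphere. Equations (\ref{mass1}) and (\ref{mass0}) give $m^2/\kappa=L\pm\sqrt{2L}$ and $m^2/\kappa=L+\frac12\pm\frac12\sqrt{1+12L}$, which is the known spectrum \cite{RSS}.

\subsection{Section summary}

The massless fields of a healthy flat vacuum are the graviton and the gauge fields of $U(1)\times SO(3)$. All other fields have positive squared mass. Each harmonic with $l\ge2$ carries $5+2\cdot3+2=13$ polarizations. This is the full number, $9+4$, of a six-dimensional metric and gauge field.

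\section{Matter, interactions and causality} \label{MATTER}

In this section we work in a healthy flat vacuum. Matter must couple to the flux, since minimally coupled matter would still be tachyonic. The matter fields vanish in the vacuum, so they do not change the spectrum found above.

\subsection{The Klein-Gordon and Dirac equations}

For a complex scalar we add the Lagrangian
\begin{equation}
\mathcal L_\Phi=-\left(g^{AB}-\eta_0P^{AC}P^B{}_C\right)\partial_A\Phi^*\partial_B\Phi-M^2|\Phi|^2 ,\qquad \eta_0p^2>1 .
\label{scalar}
\end{equation}
In the vacuum $P^{iC}P^j{}_C=p^2g^{ij}$. Each spherical harmonic therefore obeys the Klein-Gordon equation with
\begin{equation}
m^2=M^2+(\eta_0p^2-1)\,l(l+1)/r^2\ge M^2 .
\end{equation}

For a spinor we add
\begin{equation}
\mathcal L_\Psi=-\mathrm{Re}\;\bar\Psi\left(\Gamma^A+\tfrac i2\eta_1P_{BC}\Gamma^{ABC}\right)\nabla_A\Psi ,\qquad \eta_1p>1 ,
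\end{equation}
where $\Gamma^{ABC}$ is the antisymmetrized product. Let $\gamma^\mu$ be the four-dimensional Dirac matrices and $\tau_1,\tau_2,\tau_3$ the Pauli matrices. We choose
\begin{equation}
\Gamma^\mu=\gamma^\mu\otimes\tau_3,\quad \Gamma^4=1\otimes i\tau_1,\quad \Gamma^5=1\otimes i\tau_2,\quad \bar\Psi=\Psi^\dagger(i\gamma^0\otimes1).
\end{equation}
Then $i\Gamma^{\mu45}=\gamma^\mu\otimes1$, and in the vacuum
\begin{equation}
\mathcal L_\Psi=-\mathrm{Re}\;\bar\Psi\left[(\eta_1p+\tau_3)\gamma^\mu\partial_\mu+\mathcal D\right]\Psi .
\end{equation}
Here $\mathcal D=i(\tau_1\nabla_4+\tau_2\nabla_5)$ is the self-adjoint Dirac operator of a round sphere of radius $r$. It anticommutes with $\tau_3$, and its eigenvalues are $\pm n/r$ with $n=1,2,\dots$ \cite{Camporesi}.

Without the flux coupling, the kinetic matrix would be $\tau_3$, and half of the components would be ghosts. For $\eta_1p>1$ it is positive definite. Rescaling $\Psi$ by $(\eta_1p+\tau_3)^{-1/2}$, we obtain canonical four-dimensional Dirac fields with
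\begin{equation}
|m|=\frac{n}{r\sqrt{\eta_1^2p^2-1}} .
\end{equation}

\subsection{Gravitation, electromagnetism and the $\sigma$-$\omega$ couplings}

We now identify the counterparts of the fields unified in Ref.~\onlinecite{Chen}. Take the $l=1$ harmonic for which $Y^i\partial_i$ is proportional to $\partial/\partial t_\theta$, and define
\begin{equation}
\omega_\mu=B_\mu+W_\mu,\qquad \mathcal A_\mu=B_\mu-\frac{a}{\kappa+a}\,\omega_\mu .
\end{equation}
The Lagrangian (\ref{L1}) becomes
\begin{equation}
-\tfrac12(\kappa+a)\mathcal A_{\mu\nu}\mathcal A^{\mu\nu}-\frac{a\kappa}{2(\kappa+a)}\,\omega_{\mu\nu}\omega^{\mu\nu}-2q\kappa\,\omega_\mu\omega^\mu .
\end{equation}
Thus $\mathcal A$ is a photon and $\omega$ is a Proca field. Let $\sigma$ be the $l=0$ scalar, normalized so that the metric of the time sphere is $e^{2\sigma}g_{ij}$. The masses are
\begin{equation}
m_\omega^2=2q\left(1+\frac\kappa a\right),\qquad m_\sigma^2=\frac{2c\zeta}{3-\zeta}.
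\end{equation}
In the example (\ref{example}) they are $4/r^2$ and $1/(3r^2)$. The scalar then has the longer range, as in the $\sigma$-$\omega$ model.

To find the couplings to $\Phi$, rescale $B$ and $W$ by a common constant so that $N^i_\mu=B_\mu\xi^i$, with $\xi=\partial/\partial t_\theta$. Then $\mathcal F_{\mu j}=-\omega_\mu\xi^ke_{kj}$ and $s=-2\sigma$. Equation (\ref{Psolution}) gives, to first order,
\begin{equation}
P^{\mu C}P^i{}_C=-p^2\omega^\mu\xi^i,\qquad P^{iC}P^j{}_C=p^2\left(1-\frac{4\sigma}{b_2}\right)e^{-2\sigma}g^{ij}.
\end{equation}
We insert these in (\ref{scalar}) and take a harmonic of $\Phi$ proportional to $e^{int_\theta}$. To first order in $\mathcal A$, $\omega$ and $\sigma$, its Lagrangian in the metric $g^\perp_{\mu\nu}$ is
\begin{gather}
-e^{2\sigma}\left[\left|\partial_\mu\Phi-in(\mathcal A_\mu+g_\omega\omega_\mu)\Phi\right|^2+m^2(\sigma)|\Phi|^2\right],\\
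g_\omega=\frac a{\kappa+a}-\eta_0p^2\ne0,\qquad
m^2(\sigma)=M^2+\left[\eta_0p^2\left(1-\frac{4\sigma}{b_2}\right)-1\right]e^{-2\sigma}\frac{l(l+1)}{r^2}.\nonumber
\end{gather}
The charge is the angular momentum on the time sphere. The photon and the massive vector couple minimally, and the massive scalar shifts the mass. This is the pattern proposed in Ref.~\onlinecite{Chen}. Here it follows from a real action in which all of these fields have positive energy.

\subsection{Time loops and causality}

The metric (\ref{flatmetric}) has closed timelike curves on the time sphere. They do not spoil the linear evolution in clock time.

After the changes of variables above, every component of every mode obeys $(\Box-m^2)\varphi=0$ with $m^2\ge0$, together with the usual constraints for its spin. For the massless gauge fields we use the Lorenz and harmonic gauges. The masses are $O(l)$. The changes of variables and their inverses contain a bounded number of $x$ derivatives. Their coefficients can be taken algebraic in $l$, so they grow at most as a power of $l$.

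Take smooth data on $t_0=0$ that satisfy the constraints and are supported in $\mathcal C\times\Sigma$, with $\mathcal C$ compact. Every Sobolev norm of their harmonic coefficients falls faster than any power of $l$. Each mode conserves the nonnegative energy
\begin{equation}
\int d^3x\left(|\partial_0\varphi|^2+|\nabla\varphi|^2+m^2|\varphi|^2\right),
\end{equation}
and so do its $x$ derivatives. The sum over modes therefore converges, with all its derivatives, on every bounded interval of clock time. The solution is unique up to gauge and depends continuously on the data. Each term vanishes outside the four-dimensional causal future and past of $\mathcal C$, so the sum does too. No linear signal travels faster than light in ordinary space-time.

\section{Discussion and Conclusion} \label{DISCUSSION}

We have constructed a 3+3 Kaluza-Klein theory whose entire linear spectrum is free of ghosts and tachyons. We have also found all of its regular constant-curvature product vacua with this property. The curvature and flux of the time sphere change the equations of the disturbances, so that these see the sphere as spacelike although the metric makes it timelike.

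The theory is not ordinary Einstein-Maxwell theory written in other variables. For large $l$, the five branches of $m^2/\lambda$ tend to
\begin{equation}
1/\zeta,\qquad 1,\qquad q/a,\qquad c/q,\qquad 2/(3-\zeta).
\end{equation}
In Einstein-Maxwell theory these limits are equal. In every healthy flat vacuum of our theory, $c/q=(\beta-r^2)/(2\beta-r^2)<1/2$.

The result has limits. We have not studied nonlinear evolution, tunnelling or quantum corrections. The new terms are as large as the Einstein term in the vacuum, so (\ref{action}) must be taken as the full classical action. The fields $\mathcal A$ and $\omega$ belong to $SO(3)$ triplets, and we do not claim to describe real nuclear forces. The free fields can be quantized in the usual way, but we do not derive the postulates of quantum mechanics, which was a further aim of Ref.~\onlinecite{Chen}.

Compact extra times were considered by Sakharov \cite{Sakharov}. Aref'eva and Volovich \cite{AV} avoided massless ghosts by choosing internal spaces without isometries. This removes the KK gauge fields and leaves the massive tachyons. The closest earlier use of the Gauss-Bonnet term is that of Iglesias and Kakushadze \cite{IK}. They tune its coefficient so that nothing propagates along one extra time, and gravity is confined to a brane. Other approaches use a brane with a null reduction \cite{Berezhiani}, an additional gauge symmetry \cite{Bars}, a nonlocal constraint on the data \cite{Craig}, or a subsidiary condition on a free scalar \cite{Kletetschka}. The last of these works leaves higher-derivative actions outside its analysis, and finds ghosts in the Einstein-Hilbert metric sector. To our knowledge, ours is the first compactification on extra times shown to keep the complete tower of metric modes, including the gauge fields, with positive energy and real mass.

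Several ingredients come from earlier work. Background fields were used to obtain Lorentzian propagation from a Euclidean metric by Girelli, Liberati and Sindoni \cite{Girelli} and by Mukohyama and Uzan \cite{MU}. Our matter couplings adapt that idea to a flux. It is known that the effective metrics of Lovelock theories can change signature, which is usually a defect \cite{Reall,Brustein}. The vacuum is the timelike counterpart of that of Randjbar-Daemi, Salam and Strathdee \cite{RSS}, and the harmonic reduction follows the standard method for spacelike flux vacua \cite{RSS,HLZ}. The new results are the equivalence (\ref{equivalence}), the conditions (\ref{main}) and the healthy three-time vacua that they give.

\end{document}
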